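# The price of confidence in ABC model choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate Bayesian computation (ABC) replaces the Bayes factor by a ratio of acceptance rates. Robert, Cornuet, Marin and Pillai (2011) showed, for summaries that are sufficient within each model, that the two can differ by an uncontrolled factor. We determine the effort needed to close this gap. For two smooth parametric models and $n$ independent observations, we consider every ABC scheme that compares sample averages, including integral probability metrics on the whole sample. The best acceptance rate compatible with an error $n^\gamma$ on the log Bayes factor is
$$\exp\Big\{-\tfrac12\sum_j\log_+\big(n^{1-2\gamma+o(1)}\lambda_j\big)+O(\log n)\Big\},$$
where the $\lambda_j$ are the eigenvalues of a covariance kernel of log-likelihood ratios. A polynomial acceptance rate thus allows every $\gamma>1/2$, and allows some $\gamma<1/2$ only if this kernel has finite rank. When the rank is infinite, a bounded number of averages at polynomial tolerance leaves an error of order $n$, however they are chosen.

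**Keywords:** likelihood-free inference | Bayes factor | acceptance rate | approximate sufficiency

**Abbreviations:** ABC, approximate Bayesian computation; KL, Kullback–Leibler divergence.

When likelihoods are out of reach, models are often compared by counting how often their simulations resemble the data. Robert et al. [1] showed that, as the tolerance vanishes, this method returns the Bayes factor $B^\eta_{12}$ of the summary statistic $\eta$. If $\eta$ is sufficient within each model, the exact Bayes factor is $B_{12}^\eta$ times a ratio of conditional densities of the sample given $\eta$. In their examples, $B_{12}^\eta$ has a finite limit while the exact Bayes factor diverges. They argued that such discrepancies are the rule, and that adding statistics removes them only in exponential families [2, 3]. Their proofs did not extend to general summaries.

Later theory has mostly asked whether the right model is eventually selected. Marin et al. [4] answered this through the asymptotic means of the summaries, and Grazian [5] gave conditions for the Wasserstein distance on the whole sample. Methods for selecting summaries appear in [6, 7], and the role of the tolerance in parameter inference is studied in [8, 9]. Outside model choice, approximately sufficient averages are constructed in [10], and the limits of averaged features are examined in [11–13]. None of these works determines how well ABC can approximate the value of the Bayes factor.

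We answer that question for schemes based on averages. Theorem 1 gives the optimal trade-off between accuracy and acceptance rate. Theorem 2 shows when a discrepancy of the order of the sample size is unavoidable. The exceptions turn out to be the same in both theorems, and Corollary 1 identifies them.

## Statistical Methods

### The ABC Bayes factor

The sample $\mathbf y=(y_1,\dots,y_n)\in\mathcal Y^n$ is iid. Model 1 is $\{P_\theta:\theta\in\Theta\}$, with densities $f_\theta$ and prior $\pi_1$. Model 2 is $\{Q_\phi:\phi\in\Phi\}$, with densities $g_\phi$ and prior $\pi_2$. Let $M_i$ be the prior predictive law of the sample under model $i$ and $w_i$ its density, so that $B_{12}=w_1/w_2$. For a function $u$ on $\mathcal Y$, write $u[\mathbf y]=\sum_iu(y_i)$.

A *scheme* is a tolerance $\epsilon\ge0$ together with a finite distance
$$\rho(\mathbf z,\mathbf y)=\sup_{u\in\mathcal U}\big|u[\mathbf z]-u[\mathbf y]\big|,$$
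where $\mathcal U$ is a countable family of measurable functions. The scheme may depend on $n$ and on the models, but not on the data. This covers moments, histograms and averages over independent loci. It also covers the Kolmogorov and 1-Wasserstein distances and maximum mean discrepancies.

A simulated sample is accepted when it falls in $A_{\mathbf y}=\{\mathbf z:\rho(\mathbf z,\mathbf y)\le\epsilon\}$. With unlimited simulations, ABC returns $B^\epsilon_{12}(\mathbf y)=M_1(A_{\mathbf y})/M_2(A_{\mathbf y})$. We study the discrepancy
$$D(\mathbf y)=\log B_{12}(\mathbf y)-\log B^\epsilon_{12}(\mathbf y).$$
Effort is measured by the acceptance rate
$$\operatorname{acc}(\mathbf y)=\tfrac12(M_1+M_2)\{\mathbf z:\rho(\mathbf z,\mathbf y)\le\epsilon/8\}.$$
The factor 8 lets us treat infinite families $\mathcal U$; Theorem 1 also has a finite-dimensional version without it.

A scheme *uses $k$ averages* if $\rho=\|h[\mathbf z]-h[\mathbf y]\|$ for some $h:\mathcal Y\to\mathbb R^k$ and some norm. Its tolerance has *degree* $a\ge1$ if $\epsilon>0$ and $\epsilon\ge n^{-a}\sup_\theta E_\theta\|h(y_1)\|$.

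### The models under comparison

The data come from model 1; for the other case, exchange the labels. Each parameter set is a compact box or a flat torus, and $\Phi$ may be a point. We write $p=\dim\Theta$. The prior densities are bounded away from zero and infinity. We assume the following.

**(H1)** The densities are taken with respect to a probability measure $\mu$. They are $C^\infty$ in the parameters, with $g_\phi>0$ and $f_\theta\ge\alpha$ for some $\alpha\in(0,1)$.

**(H2)** The function $\sup_\theta f_\theta$ has moments of all orders under $\mu$. So does the supremum over the parameter of the absolute value of $\log f_\theta$, of $\log g_\phi$, and of each of their partial derivatives in the parameter.

**(H3)** There is a $C^\infty$ map $\phi:\Theta\to\Phi$ such that, uniformly,
$$E_\theta\log(f_\theta/f_\xi)\asymp|\xi-\theta|^2,\qquad E_\theta\log(g_{\phi(\theta)}/g_\xi)\asymp|\xi-\phi(\theta)|^2 .$$

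Thus $Q_{\phi(\theta)}$ is the KL projection of $P_\theta$ on model 2. For (H1), one can usually take $\mu$ proportional to the pointwise infimum of the densities of model 1.

### The difficulty of a comparison

Put $\ell_\theta=\log(f_\theta/g_{\phi(\theta)})$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues on $L^2(\pi_1)$ of the kernel
$$\Gamma(\theta,\theta')=\operatorname{Cov}_\mu(\ell_\theta,\ell_{\theta'}),$$
and define
$$R(x)=\frac12\sum_j\log_+(x\lambda_j),\qquad \log_+=\max(\log,0).$$

Fix any $\beta\in(0,1)$. Let $b_n(t)$ be the infimum of the numbers $b\ge0$ for which some scheme satisfies
$$P_\theta^n\big(|D|\le t,\ \operatorname{acc}\ge e^{-b}\big)\ge\beta\quad\text{for all }\theta\in\Theta. \tag{1}$$
Then $e^{b_n(t)}$ is the least number of simulations per acceptance that is compatible with accuracy $t$.

Constants $c,C$ may depend on the models, on $\beta$ and on fixed exponents. They do not depend on $n$, $k$ or the scheme. All statements hold for $n$ large, in the same uniform sense. The proofs are in the SI.

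## Results

### Fixed summaries

We begin with the zero-tolerance setting of [1]. The following variant of the classical argument for Bahadur slopes [14] removes the assumption of sufficiency within each model.

**Proposition 1.** *Fix $\theta$ and a function $h:\mathcal Y\to\mathbb R^k$ with $E_\theta\|h\|^2<\infty$, and let $\eta(\mathbf y)=h[\mathbf y]$. Suppose that $h$ is $\mathbb Z^k$-valued, or that its law under $P_\theta$ has a nonzero absolutely continuous part. If $\ell_\theta$ is not almost everywhere an affine function of $h$, then for some $c(\theta,h)>0$,*
$$P_\theta^n\big(\log B_{12}-\log B_{12}^\eta\ge c(\theta,h)\,n\big)\to1 .$$

This covers both examples of [1], with priors truncated to compact intervals and Poisson data in the first. It leaves open whether a better scheme, redesigned for each $n$, could succeed.

### The optimal acceptance rate

**Theorem 1.** *For every $\gamma\in[0,1)$ and $\zeta>0$,*
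$$R\big(n^{1-2\gamma-\zeta}\big)\ \le\ b_n(n^\gamma)\ \le\ R\big(n^{1-2\gamma+\zeta}\big)+C\log n .$$
*The upper bound is attained with finitely many averages and with $|D|\le Cn^\gamma/\sqrt{\log n}$ in (1).*

*Moreover, if a scheme with $k$ averages satisfies (1) with $t=n^\gamma$ and with the acceptance rate taken at tolerance $\epsilon$ itself, then $b+3k\ge R(n^{1-2\gamma-\zeta})$.*

The bounds do not depend on $\beta$ to leading order. Being accurate on a small fixed fraction of datasets is therefore as expensive as being accurate on most of them. The case $\gamma=0$ is the price of recovering the Bayes factor up to a factor $1+o(1)$. The lower bound applies to distances on the whole sample, so avoiding summaries does not avoid this price.

### A limited number of averages

**Theorem 2.** *Fix $a\ge1$ and $\zeta\in(0,1)$.*

*(i) Let $k\ge1$ and $r=\lceil500(a+5)k\rceil$, and suppose $\lambda_r\ge n^{-1/300}$. For every scheme with $k$ averages and tolerance of degree $a$, there is a $\theta$ such that*
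$$P^n_\theta\big(D\le c\,n\lambda_r^{1+\zeta}\big)<\beta .$$

*(ii) For $1\le k\le\sqrt n$, some scheme with at most $k+C$ averages and tolerance of degree 1 satisfies, for every $\theta$,*
$$P^n_\theta\big(|D|\le C\{n\lambda_{k+1}^{1-\zeta}+k\log n\}\big)\ge\beta .$$

Part (i) requires no regularity of $h$, which may change with $n$. The error has a definite sign: ABC understates the evidence for the true model by an exponential factor.

Some restriction on the tolerance is necessary. On $\mathcal Y=\{1,2,\dots\}$, let $h(y)$ be the logarithm of the $y$th prime, an encoding of the kind used in [11]. Then $h[\mathbf y]$ determines the sample up to order, and $D=0$ at zero tolerance.

### The exceptional case of finite rank

The kernel $\Gamma$ has finite rank exactly when there are finitely many fixed functions $h_j$ with
$$f_\theta=g_{\phi(\theta)}\exp\Big\{c_0(\theta)+\sum_{j}c_j(\theta)h_j\Big\}\quad\text{a.e., for every }\theta. \tag{2}$$
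The encompassing exponential families of [2, 3] are of this form. The next result is a converse to their construction.

**Corollary 1.** *The following are equivalent.*

*(a) Representation (2) holds.*

*(b) $b_n(n^\gamma)=O(\log n)$ for some $\gamma<1/2$.*

*(c) For some fixed $k$ and $a$, there are schemes with $k$ averages and tolerance of degree $a$ such that $\inf_\theta P_\theta^n(|D|\le t_n)\ge\beta$, with $t_n=o(n)$.*

*When they hold, $b_n(1)=O(\log n)$ and one can take $t_n=O(\log n)$. Whether or not they hold, $b_n(n^\gamma)=O(\log n)$ for every $\gamma>1/2$.*

For analytic models, the failure is not confined to a few parameter values.

**Corollary 2.** *Suppose that $\theta\mapsto\ell_\theta\in L^2(\mu)$ is real analytic and that (2) fails. For every $s>0$ and $\gamma\in[0,1/2)$,*
$$\sup_{\mathrm{schemes}}M_1\big(D\le n^\gamma,\ \operatorname{acc}\ge n^{-s}\big)\to0 .$$
*For every $k$ and $a$ there is $c_{k,a}>0$ such that all schemes with $k$ averages and tolerance of degree $a$ satisfy $M_1(D\le c_{k,a}n)\le2\beta$ for large $n$.*

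### Illustrations

*Poisson against geometric.* Parametrise both models by their mean, in a compact subinterval of $(0,\infty)$. Let $\mu$ be the Poisson law with the smallest mean. Then $\phi(\theta)=\theta$ and
$$\ell_\theta(y)=y\log(1+\theta)-\log y!+c(\theta).$$
The rank is two, so the discrepancy found in [1] can be removed at a polynomial acceptance rate.

*Normal against logistic.* Take standard location families with $\Theta=\Phi=[-1,1]$, and $\mu(dy)\propto e^{-(|y|+1)^2/2}dy$. Again $\phi(\theta)=\theta$, and $\partial_y\ell_\theta=\theta-y+\tanh\{(y-\theta)/2\}$. The poles at $\theta+i\pi$ make these functions linearly independent. The rank is infinite and Corollary 2 applies.

*Wrapped Cauchy against von Mises.* On the circle, take location families with fixed concentrations, that of the wrapped Cauchy law being $\varrho\in(0,1)$. Let $\mu$ and the priors be uniform. Up to a constant, $\log f_\theta(y)=2\sum_{j\ge1}\varrho^j\cos\{j(y-\theta)\}/j$, and the von Mises term only changes the first harmonic. The remaining eigenvalues are $\varrho^{2j}/j^2$ for $j\ge2$, each repeated twice. Theorem 1 gives the exact constant:
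$$b_n(n^\gamma)\sim\frac{(1-2\gamma)^2(\log n)^2}{4\log(1/\varrho)},\qquad0\le\gamma<\tfrac12 .$$

*Higher dimensions.* When $\theta\mapsto\ell_\theta$ is analytic, polynomial approximation gives $\lambda_j\le Ce^{-cj^{1/p}}$, hence $b_n(1)=O((\log n)^{p+1})$. This order is attained. On the $p$-dimensional torus, with uniform $\mu$ and $\pi_1$, compare the uniform law with the family $f_\theta(y)\propto\exp\sum_{j\in\mathbb Z^p}\varrho^{|j|_1}\cos\{j\cdot(y-\theta)\}$. The eigenvalues are $\varrho^{2|j|_1}$ for $j\neq0$, so
$$b_n(1)\sim\frac{(\log n)^{p+1}}{2\,(p+1)!\,\{\log(1/\varrho)\}^p}.$$

## Discussion

The warning of [1] holds in a precise form. Outside (2), a fixed number of averages at polynomial tolerance loses a fixed fraction of the log evidence, and no polynomial acceptance rate brings the exponent of the error below $1/2$. On the other hand, the Bayes factor can always be recovered, at a rate fixed by the spectrum of $\Gamma$. None of this conflicts with consistency [4, 5], which only requires $\log B_{12}^\epsilon$ to diverge in the right direction.

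The results concern the ideal ratio $B^\epsilon_{12}$. Estimating that ratio adds Monte Carlo error, and for well-separated models its denominator is a rare-event probability. Our optimal schemes are also built from the likelihoods, so they are benchmarks and not likelihood-free recipes. Some restriction on the summaries is unavoidable, since $\log B_{12}$ is itself a scalar summary [7].

We have not treated dependent data, data-dependent schemes, or models of finite smoothness. When the rank is finite, Theorem 1 does not identify the exact power of $n$ in the acceptance rate.

## SI Results

### Preliminaries

By (H2), some $F\ge1$ with all moments under $\mu$ bounds $f_\theta$, $|\ell_\theta|$ and the gradients of the log densities. Since $f_\theta\le F$, its moments under $P_\theta$ are bounded too. Put $\sigma(u)=\sup_\theta(E_\theta u^2)^{1/2}$, and let $N(x)$ be the number of $j$ with $x\lambda_j>1$. For points $\theta_1,\dots,\theta_r$, write $\Sigma=(\Gamma(\theta_i,\theta_j))_{i,j\le r}$ and $\ell_j=\ell_{\theta_j}$.

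**Lemma 1.**

*(a) $\lambda_j=O(j^{-s})$ for every $s$. Hence $N(x)$ and $R(x)$ are at most $x^{o(1)}$.*

*(b) There are functions $v_j$, with $\sigma(v_j)\le C_\zeta\lambda_j^{1/2-\zeta}$ for every $\zeta\in(0,1/2)$, such that each $\ell_\theta$ is a.e. a constant plus a series in the $v_j$ with coefficients in $[-1,1]$.*

*(c) There are functions $u_j$, with $\sigma(u_j)=O(j^{-s})$ for every $s$, such that $\log(f_\xi/f_{\xi_0})$ and $\log(g_\xi/g_{\xi_0})$ are series in the $u_j$ with coefficients bounded by $|\xi-\xi_0|$.*

*(d) If $\lambda_r>0$, there are $r$ points with $\det\Sigma\ge\lambda_1\cdots\lambda_r$ and $\Sigma\succeq(\lambda_r/r)I$.*

*Proof.* Expand $\ell_\theta$, $\log f_\theta$ and $\log g_\phi$ in tensor Chebyshev polynomials of the parameter, or in Fourier series on a torus. By (H2) and integration by parts, the coefficient functions decay faster than any power of the degree, both in $L^2(\mu)$ and for $\sigma$. Truncation gives (a). The basis functions have Lipschitz constants polynomial in the degree. Multiplying the coefficient functions by these constants gives (c).

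For (b), write the singular value decomposition
$$\ell_\theta-\textstyle\int\ell_\theta\, d\mu=\sum_js_j(\theta)e_j,$$
with $e_j$ orthonormal in $L^2(\mu)$ and $\int s_j^2d\pi_1=\lambda_j$. By continuity it holds for every $\theta$. Each derivative of $s_j(\theta)=\int\ell_\theta e_jd\mu$ is bounded uniformly in $j$. The Gagliardo–Nirenberg inequality $\sup|s|\le C\|s\|_{L^2}^{1-\zeta}\|s\|_{C^m}^\zeta$, valid for $m$ large, gives $\sup|s_j|\le C\lambda_j^{(1-\zeta)/2}$.

Also $\lambda_je_j=\int s_j(\theta)(\ell_\theta-\int\ell_\theta d\mu)\,d\pi_1$, so $|e_j|\le CF/\sqrt{\lambda_j}$. Jensen's inequality under $e_j^2\mu$ gives
$$\sigma(e_j)^2\le\int e_j^2F\,d\mu\le\Big(\int e_j^2F^{1/\zeta}d\mu\Big)^\zeta\le C\lambda_j^{-\zeta}.$$
Take $v_j=e_j\sup|s_j|$, and $v_j=0$ if $\lambda_j=0$.

For (d), the centred $\ell_\theta$ have mean squared distance at least $\lambda_j$ from any subspace of dimension $j-1$. Greedy selection therefore gives $\det\Sigma\ge\prod_{j\le r}\lambda_j$. Now choose points maximising $\det\Sigma$. Each centred $\ell_j$ is then at squared distance at least $\lambda_r$ from the span of the others, so $\operatorname{tr}\Sigma^{-1}\le r/\lambda_r$. ∎

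Parts (a) and (b) imply
$$\sum_{j>k}\sigma(v_j)\le C_\zeta\lambda_{k+1}^{1/2-\zeta}. \tag{3}$$

For a given $\theta$, put $\bar u=u[\mathbf y]-nE_\theta u$ and
$$\mathcal T=\{F[\mathbf y]\le n^2\},\qquad\Omega_\theta=\mathcal T\cap\Big\{\sum_j|\bar u_j|\le\Lambda\sqrt n\Big\}.$$
Markov's inequality gives $P_\theta^n(\Omega_\theta)\ge1-C/\Lambda$. We take the constant $\Lambda$ large in terms of $\beta$, so that in particular $P_\theta^n(\Omega_\theta)\ge1-\beta/4$.

**Lemma 2.**

*(a) On $\mathcal T$, $w_1\ge n^{-C}\prod_if_\theta(y_i)$ and $w_2\ge n^{-C}\prod_ig_\phi(y_i)$, for all $\theta$ and $\phi$.*

*(b) On $\Omega_\theta$, $\log B_{12}\ge\ell_\theta[\mathbf y]-C\log n$. Moreover, both exact posteriors $\Pi_i$ satisfy $\int e^{c_0d^2}\Pi_i(d\xi)\le C$. Here $d=\sqrt n|\xi-\xi_0|$, with $\xi_0=\theta$ for model 1 and $\xi_0=\phi(\theta)$ for model 2.*

*(c) If $\mathbf y\in\Omega_\theta$ and $\mathcal F\subset A_{\mathbf y}\cap\mathcal T$, then*
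$$\log Q^n_{\phi(\theta)}(\mathcal F)\le-\ell_\theta[\mathbf y]+D(\mathbf y)+C\log n. \tag{4}$$

*Proof.* On $\mathcal T$, each log-likelihood varies by at most 1 over a parameter ball of radius $n^{-2}$. Integrating over this ball gives (a).

On $\Omega_\theta$, Lemma 1(c) and (H3) place the log-likelihood ratio of $\xi$ against $\xi_0$ between $-Cd^2-\Lambda d$ and $-2c_0d^2+\Lambda d$, for some $c_0>0$. Hence $w_2\le C\prod_ig_{\phi(\theta)}(y_i)$, and the posterior density of $\sqrt n(\xi-\xi_0)$ is at most $Ce^{-2c_0d^2+\Lambda d}$. With (a), this gives (b).

Finally,
$$Q^n_{\phi(\theta)}(\mathcal F)\le n^CM_2(A_{\mathbf y})\le n^C/B_{12}^\epsilon=n^Ce^D/B_{12},$$
and (c) follows from (b). ∎

The next lemma is an application of Esseen's method [15].

**Lemma 3.** *Fix $\zeta>0$. Let $\nu\le2\mu$ be a probability measure. Let $\psi:\mathcal Y\to\mathbb R^r$ have nonsingular covariance $V$ under $\nu$ and satisfy $|\psi|_1\le Tn^{-\zeta}F$. If $m\le n$ and $\mathbf x\sim\nu^m$, then $\psi[\mathbf x]$ falls in any given cube of half-side $T$ with probability at most*
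$$e\,(4T/\sqrt m)^r(\det V)^{-1/2}.$$

*Proof.* Let $\chi$ be the characteristic function of $\psi$. For $\xi\in[-1,1]^r$ and independent $x,x'\sim\nu$, put $X=\xi\cdot\{\psi(x)-\psi(x')\}/T$. For a large $s=s(\zeta)\ge2$ we have $E|X|^s\le1/n$. The inequality $\cos X\le1-X^2/4+|X|^s$ then gives
$$|\chi(\xi/T)|^m=(E\cos X)^{m/2}\le e\,\exp\{-m\,\xi^\top V\xi/(4T^2)\}.$$
The function $u\mapsto\int_{-1}^1e^{iu\xi}(1-|\xi|)\,d\xi$ is nonnegative and exceeds $0.9$ on $[-1,1]$. The probability is therefore at most $0.9^{-r}\int_{[-1,1]^r}|\chi(\xi/T)|^md\xi$. Extend the Gaussian integral to $\mathbb R^r$ and use $\sqrt{4\pi}/0.9<4$. ∎

### Proof of Proposition 1

Write $P=P_\theta$ and $Q=Q_{\phi(\theta)}$. Since $\ell_\theta$ is outside the span of $1$ and the coordinates of $h$, there is a bounded $u$ with $E_\theta u=0$, $E_\theta(uh)=0$ and $E_\theta(u\ell_\theta)<0$. For $P'=(1+su)P$ with $s>0$ small,
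$$\mathrm{KL}(P'\|Q)=E_\theta\ell_\theta+sE_\theta(u\ell_\theta)+O(s^2)<E_\theta\ell_\theta .$$
Choose $\kappa$ strictly between $\mathrm{KL}(P'\|Q)$ and $E_\theta\ell_\theta$, and let $E=\{B_{12}^\eta\ge e^{n\kappa}\}$. Then $M_2(E)\le e^{-n\kappa}$, so $Q^n(E\cap\mathcal T)\le n^Ce^{-n\kappa}$. The law of large numbers for $\log(dP'/dQ)$ gives $P'^n(E)\to0$.

We now use the local limit theorems of Gnedenko and Prokhorov [16, 17]. Under our assumptions on $h$, the law of $h[\mathbf y]$ is within $o(1)$ in total variation of the Gaussian law with the same mean and covariance. In the discrete case, that Gaussian law is discretised on the minimal lattice. Under $P$ and $P'$, the function $h$ has the same mean and equivalent laws. The two laws of $h[\mathbf y]$ are thus mutually contiguous, and $P^n(E)\to0$. Conclude with Lemma 2(b), taking $\Lambda$ arbitrarily large. ∎

### The lower bound of Theorem 1

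The idea is that a short sample from $\mu$ can be completed into a typical sample from any $P_\theta$. An accurate scheme must then resolve all the sums $\ell_\theta[\mathbf x]$ of the short sample at once.

**Proposition 2.** *Fix $\gamma\ge0$ and $\zeta\in(0,1)$, and let $r,b\le n^{\zeta/16}$. Let $\mathcal H$ be a union of at most $e^b$ disjoint permutation-invariant sets, called cells, each of $\rho$-diameter at most $\epsilon/2$. If $P^n_{\theta_j}(\mathbf y\in\mathcal H,\ D\le n^\gamma)\ge\beta$ for $j=1,\dots,r$, then*
$$b\ge\tfrac12\log\det\big(n^{1-2\gamma-\zeta}\Sigma\big).$$

*Proof.* We may assume $\Sigma$ nonsingular. Put $T=n^{\gamma+\zeta/8}$.

*Step 1: nearby samples have nearby log-likelihood ratios.* Fix $j$. Intersect the cells with $\mathcal T$ and split them according to $\lfloor\ell_j[\mathbf y]\rfloor$. This gives at most $3n^2e^b$ pieces. Discard those of $P^n_{\theta_j}$-mass below $n^{-3}e^{-b}$.

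Let $E_j$ be the set of $\mathbf y\in\Omega_{\theta_j}$ that lie in a remaining piece and have $D\le n^\gamma$. It is permutation invariant, and $P^n_{\theta_j}(E_j)\ge\beta/2$.

Suppose $\mathbf y,\mathbf z\in E_j$ and $\rho(\mathbf y,\mathbf z)\le\epsilon/2$. The piece containing $\mathbf z$ lies in $A_{\mathbf y}$ and has $Q^n_{\phi(\theta_j)}$-mass at least $n^{-3}e^{-b-\ell_j[\mathbf z]-1}$. By (4) and symmetry,
$$|\ell_j[\mathbf y]-\ell_j[\mathbf z]|\le n^\gamma+b+C\log n\le T. \tag{5}$$

*Step 2: completing a short sample.* Put $L=\lceil n^{\zeta/8}\rceil$ and $m=\lfloor\alpha n/(2L)\rfloor$. By (H1), $P_{\theta_j}$ is a mixture giving weight $\alpha$ to $\mu$. Condition on the event, of probability $1-o(1)$, that at least $Lm$ observations come from $\mu$. Up to order, the sample then consists of $L$ independent blocks with law $\mu^m$ and an independent remainder.

Let $W_j$ be the law of the observations outside the first block, and set
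$$p_j(\mathbf x)=W_j\{\mathbf w:(\mathbf x,\mathbf w)\in E_j\}.$$
Under $\mu^m$, the mean of $p_j$ is at least $\beta/3$. The centred conditional expectations of $1_{E_j}$ given the $L$ blocks are orthogonal, and each has the variance of $p_j$. That variance is therefore at most $1/L$. Since $r/L\to0$, Chebyshev's inequality shows that
$$\mathcal X=\{\mathbf x:p_j(\mathbf x)\ge\beta/4\text{ for all }j\}$$
has $\mu^m$-probability $1-o(1)$.

*Step 3: counting.* By Fubini's theorem, there is a $\mathbf w_0$ for which $\{\mathbf x\in\mathcal X:(\mathbf x,\mathbf w_0)\in E_1\}$ has mass at least $\beta/5$. Split this set into at most $e^b$ classes, according to the cell of $(\mathbf x,\mathbf w_0)$.

If $\mathbf x$ and $\mathbf x'$ share a class, additivity gives $\rho((\mathbf x,\mathbf w),(\mathbf x',\mathbf w))\le\epsilon/2$ for every $\mathbf w$. If also $|\ell_j[\mathbf x]-\ell_j[\mathbf x']|>T$, then (5) shows that the sections of $E_j$ at $\mathbf x$ and $\mathbf x'$ are disjoint. Each section has $W_j$-mass at least $\beta/4$. So, within a class, the values of $\ell_j[\mathbf x]$ are covered by at most $4/\beta$ intervals of half-length $T$.

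Lemma 3, applied to $\psi=(\ell_1,\dots,\ell_r)$, now gives
$$\beta/5\le e^b\,(4/\beta)^r\,e\,(4T/\sqrt m)^r(\det\Sigma)^{-1/2}.$$
Since $m/T^2\ge c\,n^{1-2\gamma-3\zeta/8}$, the result follows. ∎

To deduce the lower bound, we may assume $\zeta<1$. Let $x=n^{1-2\gamma-\zeta}$, and suppose (1) holds with $t=n^\gamma$ and $b<R(x)$. Points of $\mathcal H=\{\operatorname{acc}\ge e^{-b}\}$ at mutual distances above $\epsilon/4$ have disjoint balls of radius $\epsilon/8$. There are thus at most $e^b$ of them. A maximal such family covers $\mathcal H$ by balls of radius $\epsilon/4$, which provides the cells.

Take $r=N(x)$ and the points of Lemma 1(d). Both $r$ and $b$ are at most $n^{o(1)}$, so Proposition 2 gives $b\ge R(x)$, a contradiction.

For $k$ averages with the rate taken at tolerance $\epsilon$, the same packing argument gives at most $e^b$ balls of radius $2\epsilon$. In $\mathbb R^k$, each is covered by $17^k\le e^{3k}$ balls of radius $\epsilon/4$. This proves the last assertion of Theorem 1. ∎

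### The lower bound of Theorem 2

**Proposition 3.** *Fix $a\ge1$ and $\zeta\in(0,1)$. Suppose that $r\ge500(a+5)k$ and $\Sigma\succeq\kappa I$, where $\kappa\le1$ and $\kappa/r^3\ge n^{-1/100}$. Put $\delta=c(\kappa/r^3)^{1+\zeta}$, with $c$ small enough. Then every scheme with $k$ averages and tolerance of degree $a$ has $P^n_{\theta_j}(D\le\delta n)<\beta$ for some $j$.*

*Proof.* Suppose not. Note that $\delta\ge cn^{-1/50}$ and $k\le r\le n^{1/300}$. We show that a rounded summary predicts every $\ell_j[\mathbf x]$ at many sample sizes, which forces its entropy to be too large.

*Step 1: rounding.* The set $\mathcal Y_0=\{\|h\|\le n^{a+2}\epsilon,\ F\le n\}$ has $P_\theta$-probability at least $1-Cn^{-2}$. Take an Auerbach basis of $\mathbb R^k$, that is, unit vectors whose coordinate functionals have norm one. On $\mathcal Y_0$, let $\tilde h\in\mathbb Z^k$ consist of the integer parts of the coordinates of $knh/\epsilon$. Put $\tilde h=0$ elsewhere.

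For samples in $\mathcal Y_0^n$, the equality $\tilde h[\mathbf z]=\tilde h[\mathbf y]$ implies $\rho(\mathbf z,\mathbf y)\le\epsilon$. A sum of $\tilde h$ over $m\le n$ points takes at most $n^{(a+5)k}$ values.

*Step 2: a tilted law with small variance.* Fix $j$, and write $P=P_{\theta_j}$ and $G(\mathbf z)=\ell_j[\mathbf z]-nE_{\theta_j}\ell_j$. There is a sample $\mathbf y\in\Omega_{\theta_j}\cap\mathcal Y_0^n$, with $D(\mathbf y)\le\delta n$ and $|G(\mathbf y)|\le\delta n$, whose fibre
$$\mathcal F=\{\mathbf z\in\mathcal Y_0^n:\tilde h[\mathbf z]=\tilde h[\mathbf y]\}$$
satisfies $P^n(\mathcal F\cap\{|G|\le\delta n\})\ge e^{-\delta n}$. Indeed, the fibres violating this bound carry mass $o(1)$ within $\{|G|\le\delta n\}$, and $P^n(|G|>\delta n)=o(1)$.

The function $\varphi(s)=\log\int_{\mathcal F}e^{-sG}dP^n$ is convex and at least $-2\delta n$ on $[0,1]$. We have $\varphi(0)\le0$, and (4) gives $\varphi(1)\le3\delta n$. Hence $|\varphi|\le3\delta n$ on $[0,1]$ and $|\varphi'|\le24\delta n$ on $[1/4,3/4]$. At some point $s$ of the latter interval, $\varphi''(s)\le96\delta n$. The exchangeable law $\mathbb P=e^{-sG-\varphi(s)}1_{\mathcal F}P^n$ then satisfies
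$$\mathrm{KL}(\mathbb P\|P^n)=s\varphi'(s)-\varphi(s)\le27\delta n,\qquad\operatorname{Var}_{\mathbb P}G\le96\delta n .$$

For $m\le n$, cut the sample into $\lfloor n/m\rfloor\ge n/(2m)$ blocks of size $m$. Condition on the leftover observations and on the sum of $\tilde h$ in each block. The blocks are then independent, and the law of each depends only on its own sum. The law of total variance yields a function $\omega_m$ such that, for a block $\mathbf x$ of size $m$,
$$E_{\mathbb P}\big(\ell_j[\mathbf x]-\omega_m(\tilde h[\mathbf x])\big)^2\le192\,\delta m. \tag{6}$$

*Step 3: return to independent observations.* We use the chain-rule proof of the finite de Finetti theorem [18]. Let $\nu^{(l)}$ be the conditional law of $z_{l+1}$ given $z_1,\dots,z_l$ under $\mathbb P$, and put $\Delta_l=E\,\mathrm{KL}(\nu^{(l)}\|P)$. These numbers are nondecreasing, by exchangeability and convexity, and their sum is at most $27\delta n$. Hence $\Delta_l\le54\delta$ for $l\le n/2$.

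With $n_1=\lceil n^{1/4}\rceil$, some $l\le n/2-n_1$ has $\Delta_{l+n_1}-\Delta_l\le Cn_1/n$. The expected KL divergence of the conditional law of the next $n_1$ observations from $(\nu^{(l)})^{n_1}$ equals
$$\sum_{i<n_1}(\Delta_{l+i}-\Delta_l)\le Cn_1^2/n .$$
By Pinsker's inequality, a block of size at most $n_1$ is within $Cn^{-1/4}$ in total variation of a mixture of iid samples from $\nu^{(l)}$.

Let $K=\lceil C_1r^2\rceil$, with $C_1$ a large absolute constant, and
$$\mathcal I=\{i:K^i\ge n^{1/10},\ K^{i+1}\le n^{1/5}\}.$$
Then $|\mathcal I|\ge\log n/(20\log K)$. For $i\in\mathcal I$, use blocks of size $m_i=\lceil8K^{i+1}/\alpha\rceil\le n_1$. Say that a predictor *fails at scale $i$* if its error exceeds $(\kappa K^i/2)^{1/2}$. By (6), $\omega_{m_i}$ fails with $\mathbb P$-probability at most $C\delta K/\kappa$.

Since $n^{-1/4}\le\delta$, Markov's inequality provides a realisation $\nu_j$ of $\nu^{(l)}$ with two properties. First, $\mathrm{KL}(\nu_j\|P_{\theta_j})\le C\delta$. Second, under iid sampling from $\nu_j$, the failure probability averaged over $i\in\mathcal I$ is at most $C\delta K/\kappa$.

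*Step 4: a common law.* The first property gives $P_{\theta_j}(d\nu_j/dP_{\theta_j}<1/2)\le C\delta$. Let $\nu$ be $\mu$ conditioned on the set where all $r$ of these density ratios are at least $1/2$. The excluded set has $\mu$-mass at most $Cr\delta$. Thus $\nu\le2\mu$, and $\nu_j\ge\alpha\nu/4$ for all $j$.

By Hölder's inequality, the covariance matrix $V$ of $(\ell_1,\dots,\ell_r)$ under $\nu$ differs from $\Sigma$ by at most $Cr(r\delta)^{1/(1+\zeta)}\le\kappa/2$ in operator norm. Hence $V\succeq\kappa I/2$.

View $\nu_j$ as a mixture giving weight $\alpha/4$ to $\nu$. With probability at least $1/2$, a block of size $m_i$ contains at least $K^{i+1}$ draws from $\nu$. Condition on this event, and fix the other observations at a most favourable value. We obtain a predictor of $\ell_j[\mathbf x]$ from $\tilde h[\mathbf x]$, for $\mathbf x\sim\nu^{K^{i+1}}$, with at most twice the previous failure probability.

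Now sum over $j$ and use $r\delta K/\kappa\le Cc$. If $c$ is small, then for at least half of the $i\in\mathcal I$, all $r$ predictors succeed together with probability at least $3/4$.

*Step 5: entropy.* Take such an $i$, and put $m=K^i$ and $\psi=V^{-1/2}(\ell_1,\dots,\ell_r)^\top$. Split $\mathbf x\sim\nu^{Km}$ into $\mathbf x'$ of size $(K-1)m$ and $\mathbf x''$ of size $m$.

With probability at least $3/4$, $\psi[\mathbf x]$ is predicted within Euclidean distance $\sqrt{rm}$. With probability at least $8/9$, $\psi[\mathbf x'']$ is within $3\sqrt{rm}$ of its mean. So, with probability at least $1/2$, $\psi[\mathbf x']$ lies in a cube of half-side $T=4\sqrt{rm}$ whose centre is a function of $\tilde h[\mathbf x]$.

Lemma 3 applies, because $|\psi|_1\le r\sqrt{2/\kappa}\,F\le Tn^{-1/30}F$. If $\mathbf x'$ and $\tilde h[\mathbf x]$ were independent, the same event would therefore have probability at most
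$$e\big(16\sqrt{r/(K-1)}\big)^r\le K^{-r/4}.$$

Let $H_m$ be the entropy of a sum of $\tilde h$ over $m$ draws from $\nu$. As in the entropy theory of random walks [19], $H_{Km}-H_m$ is the mutual information between $\mathbf x'$ and $\tilde h[\mathbf x]$. The data-processing inequality for the above event gives
$$H_{Km}-H_m\ge\frac r8\log K-\log2\ge\frac r{10}\log K .$$
The increments at the other scales are nonnegative. Summing over $\mathcal I$ and using Step 1,
$$(a+5)k\log n\ge\frac{|\mathcal I|}2\cdot\frac r{10}\log K\ge\frac{r\log n}{400}.$$
This contradicts the choice of $r$. ∎

For Theorem 2(i), take the points of Lemma 1(d) and $\kappa=\min(1,\lambda_r/r)$. Lemma 1(a) gives $\kappa/r^3\ge c\lambda_r^{1+\zeta/3}$, which exceeds $n^{-1/100}$. Apply Proposition 3 with $\zeta/3$ in place of $\zeta$, noting that $(1+\zeta/3)^2\le1+\zeta$. ∎

### The upper bounds

Given $k\ge0$, $t>0$ and $\delta\in(0,1/2]$, put $\tau=\sum_{j>k}\sigma(v_j)$. Let $J\ge1$ be the least integer with $\sum_{j>J}\sigma(u_j)\le\delta$. By Lemma 1(c), $J=\delta^{-o(1)}$ as $\delta\to0$. Define
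$$U=\tau^{-2}\Big(\sum_{j>k}|v_j|\Big)^2+\delta^{-2}\Big(\sum_{j>J}|u_j|\Big)^2,$$
omitting the first term if $\tau=0$. Then $E_\theta U\le2$.

Consider the scheme with $\epsilon=1$ and the $k+J+1$ averages
$$\mathcal U=\{kv_j/t:j\le k\}\cup\{Ju_j/(\delta\sqrt n):j\le J\}\cup\{U/n\}.$$
The last average controls the terms that the others leave out.

**Proposition 4.** *There is a constant $\delta_0>0$ with the following property. Let $\delta\le\delta_0$ and*
$$b=\sum_{j\le k}\log_+\frac{Ck^2\sqrt n\,\sigma(v_j)}t+CJ\log(J/\delta).$$
*For every $\theta$, with $P_\theta^n$-probability at least $\beta$, we have $\operatorname{acc}\ge n^{-C}e^{-b}$ and*
$$|D|\le C\big(t+n\tau^2+\tau\sqrt{nb}+\delta\sqrt b+\delta^2b\big).$$

*Proof.* *Step 1: acceptance.* Restrict $\Omega_\theta$ by the conditions
$$U[\mathbf y]\le\Lambda n,\quad\sum_{j>k}|\bar v_j|\le\Lambda\sqrt n\,\tau,\quad\sum_{j>J}|\bar u_j|\le\Lambda\sqrt n\,\delta,\quad|\bar v_j|\le\Lambda k\sqrt n\,\sigma(v_j)\ \ (j\le k).$$
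By Markov's inequality, the resulting set still has probability at least $1-C/\Lambda$. Partition the range of each average on this set into intervals. This gives at most $e^b/\Lambda$ cells of $\rho$-diameter at most $1/8$. Discarding the cells of mass below $e^{-b}$ loses at most $1/\Lambda$.

For a remaining $\mathbf y$, we have $P_\theta^n(A_{\mathbf y})\ge e^{-b}$, and Lemma 2(a) gives $\operatorname{acc}(\mathbf y)\ge n^{-C}e^{-b}$. Fix such a $\mathbf y$ and write $A=A_{\mathbf y}$.

*Step 2: an identity.* Let $\psi_\xi=\log(f_\xi/f_\theta)$ for model 1, and $\psi_\xi=\log(g_\xi/f_\theta)=-\ell_\theta+\log(g_\xi/g_{\phi(\theta)})$ for model 2. With $\mathbf z\sim P_\theta^n$, put
$$I_i=\int E\big(e^{\psi_\xi[\mathbf z]-\psi_\xi[\mathbf y]}\mid\mathbf z\in A\big)\,\Pi_i(d\xi).$$
A change of measure gives $M_i(A)/w_i(\mathbf y)=I_i\,P^n_\theta(A)/\prod_lf_\theta(y_l)$. Hence $D=\log I_2-\log I_1$.

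*Step 3: a fixed parameter.* Let $d$ be as in Lemma 2(b), and put $v=n\tau^2+\delta^2d^2$. By Lemma 1, $\psi_\xi$ is the sum of a constant, a combination of the retained $v_j$ and $u_j$, and a remainder $q$.

On $A$, the sums of the retained part over $\mathbf z$ and $\mathbf y$ differ by at most $t+\delta d$. The remainder satisfies $|\bar q(\mathbf y)|\le C\sqrt v$, and $q^2\le vU/n$ by the Cauchy–Schwarz inequality.

Put $X=\bar q(\mathbf z)$. We use the inequality $e^{x-x^2/2}\le1+x+x^2/2$, valid for all real $x$. It gives
$$E\exp\big\{sX-\tfrac12s^2q^2[\mathbf z]\big\}\le\exp\big(\tfrac12ns^2E_\theta q^2\big)\le e^{s^2v}.$$
On $A$ we have $q^2[\mathbf z]\le(\Lambda+1)v$. Therefore $E(e^{sX}\mid A)\le e^{Cs^2v+b}$ for all real $s$.

By Jensen's inequality, $\log E(e^X\mid A)\le Csv+b/s$ for $s\ge1$, and $\log E(e^X\mid A)\ge E(X\mid A)\ge-Csv-b/s$ for $s>0$. Optimise in $s$ and use $b\ge1$. The logarithm of the integrand in $I_i$ is then bounded in absolute value by
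$$t+C\big(n\tau^2+\tau\sqrt{nb}\big)+Y,\qquad Y=C\big(\delta^2d^2+\delta\sqrt b\,d\big).$$

*Step 4: integration.* Put $s=\min(1,\delta\sqrt b)\ge\delta$. If $\delta_0$ is small, then $Y\le sc_0d^2+C\delta^2b/s$. Lemma 2(b) and Jensen's inequality give
$$\log\int e^Yd\Pi_i\le Cs+C\delta^2b/s\le C\big(\delta\sqrt b+\delta^2b\big).$$
Also $\int e^{-Y}d\Pi_i\ge1/\int e^Yd\Pi_i$. This bounds $|\log I_1|$ and $|\log I_2|$ as required. ∎

*Proof of Theorem 2(ii).* Take $t=1$ and $\delta=\delta_0$. Then $J$ is a constant and $b\le Ck\log n$. Use (3) and $\tau\sqrt{nb}\le n\tau^2+b$. The expected norm of the vector of features is at most $Ck\le n$, so the tolerance has degree 1. ∎

*Proof of the upper bound in Theorem 1.* Take $k=N(n^{1+\zeta})\le n^{o(1)}$ and $t=n^\gamma/\log n$. By (3), $n\tau^2\le n^{-\zeta/2}$. For $j\le k$, Lemma 1(b) gives $\sigma(v_j)\le n^{o(1)}\sqrt{\lambda_j}$. The first sum in $b$ is therefore at most $R(n^{1-2\gamma+\zeta})$.

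If $\gamma>0$, take $\delta=\delta_0$. The second term of $b$ is constant, $b\le n^{o(1)}$, and $|D|\le Cn^\gamma/\log n$.

If $\gamma=0$, take $\delta=1/\{(k+1)\log n\}$. Then $b\le C/\delta$, so $|D|\le C/\sqrt{\log n}$. The second term of $b$ is $\delta^{-o(1)}\le k+\log n$, and $k\le R(n^{1+2\zeta})-R(n^{1+\zeta})$. Hence $b\le R(n^{1+2\zeta})+\log n$. Since $\zeta$ is arbitrary, the bound follows. ∎

### Proofs of the corollaries

If the rank is a finite number $r$, then $R(x)=O(\log x)$ and $\lambda_{r+1}=0$. If it is infinite, then $R(x)/\log x\to\infty$ and every $\lambda_j$ is positive. In both cases $R(x)=0$ for small $x$. Corollary 1 now follows from Theorems 1 and 2.

For Corollary 2, fix $r$. The function $\det\Sigma$ is analytic on $\Theta^r$ and not identically zero, so it is positive almost everywhere. Choose $\kappa\in(0,1]$ such that $\pi_1^r(\Sigma\not\succeq\kappa I)<\beta^r$. Every set of prior mass at least $\beta$ then contains $r$ points with $\Sigma\succeq\kappa I$.

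For the first assertion, take $\zeta<1-2\gamma$ and $r>2s/(1-2\gamma-\zeta)$, and apply Proposition 2 with $b=s\log n$. For the second, take $r=\lceil500(a+5)k\rceil$ and apply Proposition 3. In each case, the set of $\theta$ at which the stated event has probability at least $\beta$ has prior mass below $\beta$. The event thus has $M_1$-probability at most $2\beta$, and $\beta$ is arbitrary. ∎
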